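# The Power of Unfold/Fold Transformations for Program Verification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unfold/fold transformations can turn a set of constrained Horn clauses that has no model definable in a class $\mathcal A$ of constraints into a set that has one. De Angelis, Fioravanti, Pettorossi, and Proietti proved that these transformations never destroy such models, and gave sufficient conditions under which they create none. We determine exactly when a model can be created. If the constraint language is closed under negation, as linear integer arithmetic is, then definitions with at most $k$ atoms suffice if and only if the original clauses have a *trap* of width at most $k$. This is a relational invariant that makes no reference to transformations. Closure under negation cannot be dropped from this statement.

For models defined in the same language as the clauses, we prove that the only source of gain is the non-reversible folding of two or more atoms. We then present a strategy, called Canonical Tupling, which needs no heuristic and succeeds exactly when some unfold/fold transformation does. Finally, we prove that for every $k\geq2$ one transformation with $k+1$ atoms per definition can solve a problem that no number of transformations with $k$ atoms per definition can solve. In particular, iterated Predicate Pairing is strictly weaker than tupling.

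**Keywords:** Program Verification, Constrained Horn Clauses, Program Transformation, Definable Models, Relational Invariants

## 1 Introduction

Many program verifiers translate a program and its specification into *constrained Horn clauses* (CHCs), and then ask a solver for a model of the clauses (Bjørner et al. 2015; De Angelis et al. 2022). The solver must write the model in some class $\mathcal A$ of constraints, such as linear integer arithmetic (LIA). Thus it may fail on satisfiable clauses.

Consider, for instance, the following clauses. They state that multiplication, computed by repeated addition, distributes over addition.

1. $\mathit{false}\leftarrow U=V+W,\ X\neq Y+Z,\ m(N,U,X),\ m(N,V,Y),\ m(N,W,Z)$
2. $m(N,U,X)\leftarrow N\leq0,\ X=0$
3. $m(N,U,X)\leftarrow N>0,\ m(N-1,U,X-U)$

The relation computed by $m$ is not linear, but the three calls in clause 1, executed in step, maintain a linear relation. An unfold/fold transformation can expose this relation by introducing a predicate for their conjunction.

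De Angelis et al. (2018) studied this phenomenon and proposed the *Predicate Pairing* strategy, which introduces predicates for conjunctions of two atoms. They proved that every transformation sequence is *$\mathcal A$-sound*: if the initial clauses have an $\mathcal A$-definable model, so do the final ones. They proved the converse, called *$\mathcal A$-completeness*, when $\mathcal A$ is the whole constraint language, no predicate is unfolded in its own clauses, and every folding is reversible. These results leave open which problems the rules can solve.

Our main contributions are the following.

(1) We characterize the sets of clauses that can be given an $\mathcal A$-definable model by using definitions with at most $k$ atoms (Theorem 1). We also remove the restriction on unfolding from the $\mathcal A$-completeness theorem. In the presence of negation, we remove the restriction on folding for all definitions with one atom (Theorem 2).

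(2) We construct sets $P^{[1]},P^{[2]},\ldots$ from a given set $P$, such that some transformation of $P$ succeeds if and only if some $P^{[k]}$ has a definable model (Theorem 3).

(3) We prove that the hierarchy given by the number of atoms in a definition is strict. For LIA it remains strict when transformations may be iterated any number of times (Theorem 4). For single transformations it is strict for every decidable class containing LIA, and the required number of atoms has no computable bound (Theorem 5).

Section 2 fixes the notation. Section 3 recalls the rules and presents the characterization. Section 4 presents Canonical Tupling, and Section 5 gives the lower bounds. Section 6 discusses related work. The longer proofs are in the Appendix.

## 2 Constrained Horn Clauses

We fix a first order structure $\mathbb D$ and a set $\mathcal C$ of formulas, called *constraints*, which contains *true*, *false*, and the equalities between terms, and is closed under conjunction. We also fix a subset $\mathcal A\subseteq\mathcal C$ which contains *true*, *false*, and the equalities between variables, and is closed under conjunction.

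A *clause* has the form $H\leftarrow c,G$, where $c\in\mathcal C$, $G$ is a conjunction of atoms with user-defined predicates, and $H$ is such an atom or *false*. It is a *goal* if $H$ is *false*, and *definite* otherwise. It is *linear* if $G$ has at most one atom. Terms and repeated variables in atoms abbreviate equality constraints. The order of the atoms in a body is immaterial, and all sets of clauses are finite.

We regard *false* as a 0-ary atom that never occurs in $G$. Each valuation satisfying $c$ gives a *ground clause* $a\leftarrow B$, where $B$ is a multiset of ground atoms. We write $+$ for multiset union. A ground atom is *derivable* if it is the root of a finite tree of ground clauses. A *model* is a set of ground atoms that is closed under the ground clauses and does not contain *false*.

**Definition 1.** Let $\mathcal A^{\exists\vee}$ be the set of formulas $\exists X(\varphi_1\vee\dots\vee\varphi_r)$, where $X$ is a tuple of variables and each $\varphi_i\in\mathcal A$. A relation is *$\mathcal A$-definable* if such a formula defines it. A set of clauses is *$\mathcal A$-solvable* if it has a model in which every predicate is $\mathcal A$-definable. We say that $\mathcal A$ is *negation-closed* if the complement of every $\mathcal A$-definable relation is $\mathcal A$-definable.

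If $\mathcal A$ is negation-closed, its definable relations are closed under all first order operations. LIA is negation-closed. Indeed, by Presburger's theorem, the relations first order definable in $(\mathbb Z,+,<)$ with constants are the Boolean combinations of linear inequalities and congruences. Linear and polynomial real arithmetic are also negation-closed, by quantifier elimination.

**Definition 2.** An *$\mathcal A$-region* is a finite union of relations defined by formulas $\exists Y(c\wedge\neg\varphi)$, with $c\in\mathcal A$ and $\varphi\in\mathcal A^{\exists\vee}$.

If $\mathcal A$ is negation-closed, the $\mathcal A$-regions are exactly the $\mathcal A$-definable relations.

## 3 Transformation Rules and Existence of $\mathcal A$-definable Models

We use the rules of De Angelis et al. (2018). A *transformation sequence* is a sequence $P_0,\ldots,P_n$ of sets of clauses in which step $i$ derives $P_{i+1}$ from $P_i$ by one of the following rules. The predicates of $P_0$ and *false* are *old*, and the others are *new*. $\mathit{Defs}_i$ is the set of clauses introduced by R1 before step $i$.

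**(R1) Definition.** Add a clause $\mathit{newp}(X)\leftarrow c,G$. Here *newp* is fresh, $c\in\mathcal A$, $G$ is a non-empty conjunction of atoms with predicates in $P_0$, and $X$ consists of distinct variables of the body.

**(R2) Unfolding.** Select an atom in the body of a clause $C\in P_i$. Replace $C$ by its resolvents, on that atom, with all the clauses of $P_i$ for the selected predicate.

**(R3) Folding.** Let $C$ be $H\leftarrow c,Q,G$ in $P_i$, and let $D$ be $K\leftarrow d,B$ in $\mathit{Defs}_i$, renamed apart. Suppose that $Q=B\vartheta$ and that $c\leftrightarrow e\wedge d\vartheta$ is valid in $\mathbb D$, for some constraint $e$. Suppose also that $\vartheta$ maps the variables of $D$ outside $K$ to distinct variables not occurring in $H,c,G,K\vartheta$. Replace $C$ by $H\leftarrow e,K\vartheta,G$. The folding is *reversible* if $D\in P_i$ and $D\neq C$.

**(R4) Constraint Replacement.** Replace clauses $H\leftarrow c_j,G$ $(1\leq j\leq r)$ by clauses $H\leftarrow d_j,G$ $(1\leq j\leq s)$. This requires $\bigvee c_j$ and $\bigvee d_j$ to be equivalent once the variables outside $H$ and $G$ are existentially quantified.

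The following facts about ground clauses are immediate.

- (F2) The ground instances of the clauses derived by R2 are the clauses $a\leftarrow B'+B$ such that $a\leftarrow b+B$ is an instance of $C$ with selected atom $b$, and $b\leftarrow B'$ is a ground clause of $P_i$.
- (F3) In R3, for every ground instance $a\leftarrow Q+B$ of $C$ there are an instance $a\leftarrow\kappa+B$ of the derived clause and an instance $\kappa\leftarrow Q$ of $D$.
- (F4) R4 does not change the set of ground clauses.

**Definition 3.** A sequence is *admissible* if each of its definitions is unfolded at some step. Its *width* is the largest number of atoms in the body of a definition, or 1 if there are no definitions. A set $P$ is *$\mathcal A$-solvable with width $k$* if an admissible sequence of width at most $k$ leads from $P$ to an $\mathcal A$-solvable set. An *iterated transformation* is a finite series of admissible sequences, called *rounds*, each taking the result of the previous one as its $P_0$.

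Admissibility is the condition under which De Angelis et al. (2018, Theorem 2) show that the rules preserve satisfiability in both directions. Their Predicate Pairing strategy produces admissible sequences of width 2.

### 3.1 Traps

With a set $P$ we associate a game whose *positions* are finite multisets of ground atoms. In a *move*, Prover selects an occurrence of an atom $b$, and Refuter replaces it by the body of a ground clause of $P$ with head $b$. If there is no such clause, Refuter is *stuck*. Prover *forces* a set of positions if he can ensure that the play reaches that set or Refuter gets stuck.

For a set $S$ of tuples of ground atoms, let $\uparrow\!S$ be the set of positions that contain some tuple of $S$ as a submultiset. Let $W_j(S)$ be the set of positions from which Prover forces $\uparrow\!S$ in at most $j$ moves. In particular, $W_0(S)=\,\uparrow\!S$.

**Definition 4.** A *trap* for $P$ of *depth* $d\geq1$ is a set $S$ of non-empty tuples of ground atoms, of bounded length, such that:

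(i) $(\mathit{false})\in S$, and no other tuple contains *false*;

(ii) for every $(a_1,\ldots,a_r)\in S$, every replacement of $a_1$ yields a position in $W_{d-1}(S)$.

Its *width* is the largest length of a tuple. It is an *$\mathcal A$-trap* if, for each tuple of predicates, the argument values that occur in $S$ form an $\mathcal A$-region.

Given an $\mathcal A$-definable model, the ground atoms outside it form an $\mathcal A$-trap of width 1 and depth 1.

**Example 1.** For clauses 1–3, take $(\mathit{false})$ and all triples $(m(n,u,x),m(n,v,y),m(n,w,z))$ with $u=v+w$ and $x\neq y+z$. Prover selects each of the three atoms once. If $n>0$, he reaches another such triple. If $n\leq0$, Refuter gets stuck, because one of $x,y,z$ is not 0. Thus we have a LIA-trap of width 3. □

**Lemma 1.** No tuple in a trap consists of derivable atoms only. In particular, a set of clauses with a trap is satisfiable.

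*Proof.* Otherwise, choose such a tuple, and derivation trees for its atoms, of least total size. If Refuter answers according to these trees, he is never stuck and each move decreases the total size. By (ii), the play reaches a smaller such tuple, which is a contradiction. □

Now fix a transformation sequence. List the body of each definition so that the atom selected at its first unfolding, if there is one, comes first. The only *expansion* of an old ground atom $a$ is $(a)$. The expansions of a new ground atom $a$ are the bodies of the ground instances of its definition with head $a$. An expansion of a tuple or multiset is a concatenation of expansions of its atoms. Let $X_i(a)$ be the set of positions that are expansions of the body of some ground clause of $P_i$ with head $a$.

**Lemma 2 (Simulation).** Let $a$ be a ground atom whose predicate is old or defined in $\mathit{Defs}_i$, and let $E$ be an expansion of $a$. In the game of $P_0$, Prover forces $X_i(a)$ from $E$ in at most $2^i$ moves. If $a$ is old, or its definition is unfolded before step $i$, he can do so with a first move that selects the first atom of $E$.

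*Proof.* See Appendix. □

**Lemma 3 (Transfer).** Let $P_0,\ldots,P_n$ be admissible and of width at most $k$. Let $S'$ be an $\mathcal A$-trap for $P_n$ of width at most $k'$. Then the set $S$ of expansions of the tuples in $S'$ is an $\mathcal A$-trap for $P_0$ of width at most $kk'$.

*Proof.* Prover keeps his position in the game of $P_0$ equal to an expansion of a position in the game of $P_n$. He simulates the selection of an atom by applying Lemma 2 to its expansion. If the simulated position contains a tuple of $S'$, the actual one contains a tuple of $S$. By admissibility, the first move is the one required by Definition 4. Thus $S$ is a trap, of depth $2^n$ times that of $S'$.

A formula for $S$ is obtained from one for $S'$ by conjoining equalities between variables and constraints of definitions, and then quantifying existentially. These operations preserve $\mathcal A$-regions. □

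**Theorem 1 (Characterization).** Let $P$ be a set of clauses and $k\geq1$.

(i) If $P$ is $\mathcal A$-solvable with width $k$, then $P$ has an $\mathcal A$-trap of width at most $k$.

(ii) If $\mathcal C$ is negation-closed, the converse also holds.

*Proof.* For (i), apply Lemma 3 to the trap given by the model of the final set. For (ii), see Appendix. □

No closure under negation is required of $\mathcal A$. By applying Lemma 3 once for each round, we also get the following result.

**Corollary 1.** Suppose that rounds of widths $k_1,\ldots,k_r$ lead from $P$ to an $\mathcal A$-solvable set. Then $P$ has an $\mathcal A$-trap of width at most $k_1\cdots k_r$. If $\mathcal C$ is negation-closed, then $P$ is $\mathcal A$-solvable with that width.

The hypothesis of Theorem 1(ii) cannot be removed. Let EQ be the class of conjunctions of linear equations with rational coefficients, interpreted over $\mathbb R$. Every EQ-definable relation is a finite union of affine subspaces.

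**Proposition 1.** Let $\mathcal A=\mathcal C=\mathrm{EQ}$. The following clauses have an $\mathcal A$-trap of width 1, but they are not $\mathcal A$-solvable with any width.

4. $\mathit{false}\leftarrow W=0,\ p(U,W)$
5. $p(U,W)\leftarrow p(U,W+U)$
6. $p(U,W)\leftarrow U=0,\ W=2Z,\ p(U,Z)$
7. $p(U,W)\leftarrow U=0,\ W=1$

*Proof.* See Appendix. □

### 3.2 $\mathcal A$-Completeness

A sequence is *$\mathcal A$-complete* if the $\mathcal A$-solvability of $P_n$ implies that of $P_0$. Theorem 5 of De Angelis et al. (2018) is Point (i) below, with the additional hypothesis that no atom is unfolded in a clause whose head has the same predicate.

**Theorem 2 ($\mathcal A$-Completeness).** Let $\mathcal A=\mathcal C$. A transformation sequence is $\mathcal A$-complete in each of the following cases:

(i) every folding is reversible;

(ii) $\mathcal A$ is negation-closed, the sequence is admissible, and every non-reversible folding uses a definition with one atom in its body.

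*Proof.* See Appendix. □

Thus, over LIA, no specialization of single atoms by these rules creates a definable model, whatever constraints and extra arguments it uses. The bound of one atom is optimal by Theorem 5(i) below. The hypotheses on the constraints are also needed.

**Example 2.** Let $\mathcal A=\mathcal C=\mathrm{EQ}$, and consider the clauses
$$p(X)\leftarrow X=1,\qquad p(X)\leftarrow X=2Y,\,p(Y),\qquad \mathit{false}\leftarrow X=0,\,p(X).$$
A definable set containing all powers of 2 is the whole line, so these clauses are not EQ-solvable. Now define $q(X)\leftarrow X=0,p(X)$ and unfold it. Then fold the resulting recursive clause and the goal. The derived set has the model in which $p$ is true and $q$ is false. Hence (ii) needs negation.

Next let $\mathcal A=\mathrm{EQ}$, and let $\mathcal C$ be linear real arithmetic. The clauses $p(X)\leftarrow X>0$ and $\mathit{false}\leftarrow X\leq0,p(X)$ are not EQ-solvable, but unfolding the goal makes them so. Hence (i) needs $\mathcal A=\mathcal C$. □

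## 4 Canonical Tupling

A transformation strategy must choose which atoms to unfold and which to group together. We now show that both choices can be left to the solver.

For a tuple $Q=(p_1(X_1),\ldots,p_r(X_r))$ of atoms, let $[Q]$ be the atom $p_{1\ldots r}(X_1,\ldots,X_r)$, where we use one fresh predicate for each tuple of predicates. Let $[\mathit{false}]$ be *false*.

**Definition 5.** The set $P^{[k]}$ consists of the clauses
$$[H,R]\ \leftarrow\ c,\ \bigwedge\{[Q]\mid Q \text{ is a tuple of 1 to } k \text{ distinct atom occurrences of } (G,R)\}.$$
Here $H\leftarrow c,G$ ranges over $P$, and $R$ ranges over the tuples of at most $k-1$ atoms with predicates in $P$ and distinct fresh variables. If $H$ is *false*, then $R$ is empty.

For instance, write clause 3 as $a\leftarrow N>0,a'$, and let $b$ be $m(N',U',X')$. Then $P^{[2]}$ contains
$$[a,b]\leftarrow N>0,\ [a'],\ [b],\ [a',b],\ [b,a'].$$
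For fixed $k$, the size of $P^{[k]}$ is polynomial in that of $P$.

**Theorem 3 (Completeness of Canonical Tupling).** Let $\mathcal A=\mathcal C$ be negation-closed.

(i) $P^{[k]}$ and $P$ are equisatisfiable. If $P^{[k]}$ is $\mathcal A$-solvable, then $P$ is $\mathcal A$-solvable with width $k$.

(ii) Some iterated transformation of $P$ yields an $\mathcal A$-solvable set if and only if $P^{[k]}$ is $\mathcal A$-solvable for some $k$.

(iii) If the definite clauses of $P$ are linear and its goals have at most $g\geq1$ atoms, then in (ii) we may take $k=g$.

*Proof.* (i) By contraposition of the clauses in Definition 5, a set $I$ is a model of $P^{[k]}$ if and only if the tuples $Q$ of length at most $k$ with $[Q]\notin I$ form a trap for $P$ of depth 1. Thus a model of $P^{[k]}$ makes $P$ satisfiable by Lemma 1, and a definable model makes $P$ solvable with width $k$ by Theorem 1. Conversely, given a model of $P$, let $[Q]$ be true when all atoms of $Q$ are true. This is a model of $P^{[k]}$.

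(ii) The *if* part follows from (i). For the *only if* part, Corollary 1 gives an $\mathcal A$-trap $S$, say of width $w$ and depth $d$. Let $b$ bound the number of atoms in a body of $P$. For $j=1,\ldots,d-1$, let $S_j$ consist of the non-empty tuples that do not contain *false*, have length at most $w+(d-j)b$, and are such that every replacement of their first atom yields a position in $W_{j-1}(S)$. These sets are first order definable from $S$ and the constraints of $P$, and hence they are $\mathcal A$-definable.

Let $S^*=S\cup S_1\cup\dots\cup S_{d-1}$. Consider a position without *false* that belongs to $W_j(S)$, with $j<d$, and has at most $w+(d-j)b$ atoms. Either it is in $\uparrow\!S$, or some ordering of it is in $S_j$. A move adds at most $b$ atoms, so every replacement of the first atom of a tuple in $S^*$ yields a position in $\uparrow\!S^*$. Thus $S^*$ is a trap of depth 1, and $P^{[k]}$ is solvable for $k=w+(d-1)b$.

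(iii) A move from $(\mathit{false})$ yields at most $g$ atoms, and no other move increases the number of atoms. Hence $S^*$ remains a trap of depth 1 when its tuples of length greater than $g$ are deleted. □

The *Canonical Tupling* strategy runs a solver on $P^{[1]},P^{[2]},\ldots$ in a dovetailed manner. Suppose that the solver finds a definable model whenever one exists, which is possible for LIA by enumeration. Then the strategy succeeds on exactly those inputs on which some unfold/fold transformation succeeds. For a relational property of $g$ iterative programs, the single query $P^{[g]}$ suffices. Since $P^{[1]}$ is $P$ up to renaming, no transformation helps if all clauses, including the goals, are linear.

## 5 Case Studies: Limits of Pairing and Tupling

### 5.1 Iterated Transformations

By pairing two predicates and then pairing the result with a third one, we obtain a predicate for three atoms. One might therefore expect iterated pairing to be as powerful as arbitrary tupling. However, the first round fixes how its two atoms are interleaved, independently of the choices made by the third. We now turn this observation into a separation.

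Let $k\geq2$, and consider *processes* $0,\ldots,k$. List cyclically the $q$ triples of distinct processes as $t_0,\ldots,t_{q-1}$, and let $t^+$ be the successor of $t$. A triple $t=(h,i,j)$ has two *channels*: one from $h$ to $i$, with weight $U_t$, and one from $h$ to $j$, with weight $V_t$. For a process $s$, we define:

- $\varepsilon_{s,t}=1$ if $s=h$, and $-1$ otherwise;
- $\alpha_{s,t}=1$ if $s\in\{h,i\}$, and $0$ otherwise;
- $\beta_{s,t}=1$ if $s\in\{h,j\}$, and $0$ otherwise.

The set $\mathit{Ch}_k$ consists of the following clauses, for all $s$ and $t$. Every predicate also has $N$ and the $2q$ weights as arguments. These are shared by all atoms of a clause, and we omit them.

8. $p_{s,t}(F,Y,Z,X)\leftarrow Y>0,\ p_{s,t}(F,Y-1,Z,X+\varepsilon_{s,t}U_t)$
9. $p_{s,t}(F,Y,Z,X)\leftarrow Z>0,\ p_{s,t}(F,Y,Z-1,X+\varepsilon_{s,t}V_t)$
10. $p_{s,t}(F,0,0,X)\leftarrow F>0,\ p_{s,t^+}(F-1,\alpha_{s,t^+}N,\beta_{s,t^+}N,X)$
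11. $p_{s,t}(0,0,0,0)\leftarrow\mathit{true}$
12. $\mathit{false}\leftarrow N\geq0,\ X_0+\dots+X_k\neq0,\ \bigwedge_{s=0}^k p_{s,t_0}(N,\alpha_{s,t_0}N,\beta_{s,t_0}N,X_s)$

There are $N+1$ *phases*. In a phase with triple $t=(h,i,j)$, process $h$ adds each of the two weights $N$ times, in any order. Process $i$ subtracts $U_t$ and process $j$ subtracts $V_t$, each $N$ times.

**Theorem 4 (Strictness under Iteration).** Let $\mathcal A=\mathcal C=\mathrm{LIA}$ and $k\geq2$. The set $\mathit{Ch}_k$ is solvable with width $k+1$. No iterated transformation whose rounds have width at most $k$ turns it into a solvable set.

*Proof.* For the first statement, take $(\mathit{false})$ and all tuples of $k+1$ atoms $p_{s,t}(f,\alpha_{s,t}y,\beta_{s,t}z,x_s)$, one for each $s$, with $\sum_s x_s\neq0$. The atoms of a tuple share $t=(h,i,j)$, $f$, $y$, $z$, and the omitted arguments, and the atom of $h$ comes first. Prover selects that atom, and continues as follows.

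- If Refuter uses clause 8, Prover selects the atom of $i$.
- If Refuter uses clause 9, Prover selects the atom of $j$.
- If Refuter uses clause 10, Prover selects all the other atoms.
- If Refuter uses clause 11, then $f=y=z=x_h=0$. Prover selects an atom with $x_s\neq0$, and Refuter is stuck.

In the first three cases the remaining answers are forced, and they lead to another tuple of the same form. Thus we have a LIA-trap of width $k+1$, and Theorem 1 applies. For the second statement, see Appendix. □

For $k=2$, this gives a property of three iterative programs that no number of applications of Predicate Pairing can make solvable, whatever heuristic selects the pairs. The theorem also shows that the value $k=g$ in Theorem 3(iii) cannot be lowered for $g\geq3$.

### 5.2 Decidable Classes of Constraints

The limits of a bounded width are not peculiar to linear arithmetic.

**Theorem 5 (Unbounded Width).** Let $\mathbb D$ be an expansion of the integers, and let $\mathrm{LIA}\subseteq\mathcal A\subseteq\mathcal C$. Suppose that every $\mathcal A$-definable relation is decidable.

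(i) For every $k\geq1$, some set of LIA clauses is $\mathcal A$-solvable with width $k+1$ but not with width $k$.

(ii) Some satisfiable set of LIA clauses is not made $\mathcal A$-solvable by any iterated transformation.

(iii) There is no total computable function $f$ such that every set $P$ of LIA clauses that is $\mathcal A$-solvable with some width is $\mathcal A$-solvable with width $f(P)$.

The sets in (i) and (ii) do not depend on $\mathcal A$.

*Proof.* See Appendix. □

By (iii), the search over $k$ in Canonical Tupling cannot be replaced by a computed value of $k$.

## 6 Related Work and Conclusions

The closest work is that of De Angelis et al. (2018), from which we take the rules and the notions of $\mathcal A$-soundness and $\mathcal A$-completeness. It generalizes a result of Bjørner et al. (2015) on unfolding. We know of no earlier exact description of the problems that these rules can solve. Zhu (1994) gave a necessary condition for unfold/fold derivability of functional programs, which concerns efficiency rather than definable models.

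The induction in Lemma 2 follows the pattern of the classical total correctness proofs for unfold/fold rules (Tamaki and Sato 1984; Etalle and Gabbrielli 1996). What we need in addition is a uniform bound on the number of moves, for derivable and underivable atoms alike. The treatment of unfolding in Theorem 2 adapts the known conversion of $k$-inductive invariants into inductive ones (Jovanović and Dutertre 2016; Gurfinkel and Ivrii 2017).

Invariants for groups of predicates are not new. Traps are close to the relational invariants of Mordvinov and Fedyukovich (2019) and to the inductive proofs of Unno et al. (2017). Shemer et al. (2019) and Unno et al. (2021) search for an alignment of executions together with an invariant, and Zhou et al. (2019) do so for recursive programs.

For a fixed number of executions of transition systems, Itzhaky et al. (2024) reduce this search to one CHC problem by means of *doomed states*, and translate solutions in both directions. Definition 5 uses their idea, and extends it to nonlinear clauses by letting the solver choose the groups as well. It also resembles the canonical Datalog programs of Feder and Vardi (1998). The new content of Theorem 3 is that this construction is complete for all unfold/fold transformations.

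Nagasamudram and Naumann (2021) study completeness relative to classes of alignments for relational Hoare logics. Hoenicke et al. (2017) study a hierarchy of thread-modular proofs, indexed by the number of threads that an assertion mentions. Theorems 4 and 5 are in a similar spirit, but their lower bounds range over all transformation sequences.

In conclusion, for a constraint language with negation, the power of rules R1–R4 is exactly that of traps, width by width. Without negation, traps are necessary but not sufficient, and we give no exact characterization in that case. We have not considered further rules, such as goal replacement. Nor have we evaluated Canonical Tupling experimentally: its completeness does not imply that current solvers handle $P^{[k]}$ efficiently.

## Appendix

### Proof of Lemma 2

We use induction on $i$. For $i=0$, Prover selects $a$. For the inductive step, we consider the rule applied at step $i$.

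(*Case* R1) If $a$ has the predicate just introduced, then $E\in X_{i+1}(a)$, and Prover makes no move. For all other atoms nothing changes.

(*Case* R2) Prover first uses the strategy for $i$. He reaches an expansion of the body of a ground clause of $P_i$ with head $a$. If this is an instance of a clause other than the unfolded clause $C$, he stops. Otherwise the position contains an expansion $E_b$ of the selected atom $b$, and he applies to $E_b$ the strategy for $i$ and $b$. By (F2) he reaches $X_{i+1}(a)$, after at most $2^i+2^i$ moves in all.

We modify this strategy when step $i$ is the first unfolding of the definition of the predicate of $a$. Then $E$ is already the body of an instance of $C$, so Prover omits the first stage. The atom $b$ is old and is the first atom of $E$, so his first move selects it.

(*Case* R3) In (F3), the multiset $Q$ consists of old atoms. Thus it is its own only expansion, and it is also an expansion of $\kappa$. Hence $X_i(a)\subseteq X_{i+1}(a)$, and the strategy is unchanged.

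(*Case* R4) By (F4), $X_i(a)=X_{i+1}(a)$. □

### Proof of Theorem 1(ii)

Let $S$ be an $\mathcal A$-trap of width at most $k$ and depth $d$. The set $S\setminus\{(\mathit{false})\}$ is a finite union of pieces. Piece $\iota$ consists of the instances of a tuple $G_\iota$ of atoms, with distinct variables $X$, that satisfy a formula $\exists Y(c_\iota\wedge\neg\varphi_\iota)$. For each piece we introduce the definition
$$D_\iota:\quad \mathit{new}_\iota(X,Y)\leftarrow c_\iota,\ G_\iota.$$
If necessary, we add $Y=Y$ to $c_\iota$ so that all head variables occur in the body.

Let $I$ interpret each $\mathit{new}_\iota$ by $\varphi_\iota$, and each old predicate other than *false* by *true*. The definite clauses of $P$ hold in $I$. We never modify them, so unfolding an old atom always uses the clauses of $P$. We will transform all the other clauses into clauses that hold in $I$.

Call a clause *$j$-good* if its body atoms are old and each of its ground instances with head outside $I$ has its body in $W_j(S)$. By Definition 4, the goals of $P$ are $(d-1)$-good. We unfold the first atom of each $D_\iota$, which makes the sequence admissible. The resulting clauses are $(d-1)$-good, again by Definition 4.

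We use R4 for case analysis, as follows. Suppose that the constraint $c$ of a clause implies a finite disjunction of $\mathcal C$-definable conditions. Write each condition as $\exists Z\bigvee\delta$, with $Z$ fresh. Then R4 replaces the clause by its copies with constraints $c\wedge\delta$. By induction on $j$, membership in $W_j(S)$ of the instances of a given conjunction of atoms is first order definable from $\mathcal C$. Since $\mathcal C$ is negation-closed, all conditions used below are $\mathcal C$-definable.

Consider a $j$-good clause with $j\geq1$. We split it into the following cases:

- the head is in $I$, or the body is in $W_{j-1}(S)$;
- every replacement of the $l$-th body atom yields a position in $W_{j-1}(S)$, with one case for each $l$.

The clauses for the first case are $(j-1)$-good. In the clauses for case $l$ we unfold the $l$-th atom, and by (F2) we get $(j-1)$-good clauses. After $d-1$ such stages, all clauses still to be processed are 0-good.

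We split a 0-good clause into the following cases:

- the head is in $I$;
- $\exists Y(c_\iota\wedge\neg\varphi_\iota)$ holds of the arguments of $Q$, with one case for each $\iota$ and each tuple $Q$ of distinct body atom occurrences having the predicates of $G_\iota$.

The clauses for the first case hold in $I$. For a case of the second kind, let $\vartheta$ map $X$ to the arguments of $Q$, and $Y$ to fresh variables. We choose the new constraints in the form $c\wedge c_\iota\vartheta\wedge\delta$, where $\delta$ implies $\neg\varphi_\iota\vartheta$. We then fold $Q$ using $D_\iota$, keeping the whole constraint. This is allowed because every variable of $D_\iota$ occurs in its head. The derived body contains $\mathit{new}_\iota(X,Y)\vartheta$ and implies $\neg\varphi_\iota\vartheta$, so it is false in $I$.

Thus $I$ is an $\mathcal A$-definable model of the final set. □

### Proof of Proposition 1

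The atoms *false*, $p(0,0)$, and $p(u,w)$ with $u\neq0$ form an EQ-trap of width 1.

Suppose that an admissible sequence leads to a set $P_n$ with an EQ-definable model $I$. Fix an irrational number $u$. Let Refuter answer *false* by $p(u,0)$, and always use clause 5 afterwards. By repeated use of Lemma 2, we get ground clauses
$$\mathit{false}\leftarrow a_1,\quad a_1\leftarrow a_2,\quad\ldots$$
of $P_n$, where $a_i$ has the expansion $(p(u,n_iu))$ and $n_1<n_2<\cdots$ are integers.

Choose $i<j$ such that $a_i$ and $a_j$ have the same predicate, with definition $K\leftarrow c,p(U,W)$. If that predicate is $p$, take $K=p(U,W)$ and $c=\mathit{true}$. Let $v_i$ and $v_j$ be the valuations satisfying $c$ that give the two expansions.

Take $\mathbb Q$-linear maps $\pi,\lambda:\mathbb R\to\mathbb Q$ with $\pi(1)=1$, $\pi(u)=0$, and $\lambda(u)=1$, applied componentwise. The map $\pi$ preserves EQ constraints, and hence ground clauses. Since $\mathit{false}\notin I$, we get $\pi(a_i)\notin I$.

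For every real $s$, the valuation $\pi(v_i)+s\,\lambda(v_j-v_i)/(n_j-n_i)$ satisfies $c$ and gives $(U,W)$ the value $(0,s)$. When $s$ is a power of 2, the atom $p(0,s)$ is derivable. By Lemmas 1 and 3, the corresponding instance of $K$ is then in $I$. A finite union of affine subspaces that contains infinitely many points of a line contains the line. Taking $s=0$, we get $\pi(a_i)\in I$, which is a contradiction. □

### Proof of Theorem 2

For a set $F$ of ground atoms we define $F^+$ as follows. In case (i), $F^+=F$. In case (ii), $F^+$ is $F$ together with all atoms $b$ such that $(b)$ is an expansion of an atom in $F$. Thus $F^+\setminus F$ contains only old atoms. Call $F$ *$i$-closed* if every ground clause of $P_i$ with head in $F$ has a body atom in $F^+$.

Let $F_n$ be the complement of an $\mathcal A$-definable model of $P_n$, where predicates absent from $P_n$ are interpreted as true. Then $F_n$ contains *false* and is $n$-closed. For $i<n$, let $F_i=F_{i+1}$, unless step $i$ unfolds an atom with predicate $p$. In that case, $F_i$ also contains every ground $p$-atom $b$ such that all ground clauses of $P_i$ with head $b$ have a body atom in $F_{i+1}^+$.

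We show by downward induction that $F_i$ is $i$-closed.

(*Cases* R1, R4) Every ground clause of $P_i$ is a ground clause of $P_{i+1}$.

(*Case* R2) For heads in $F_i\setminus F_{i+1}$, the condition holds by construction. For heads in $F_{i+1}$, we need only consider an instance $a\leftarrow b+B$ of the unfolded clause in which $B$ has no atom in $F_{i+1}^+$. By (F2) and the induction hypothesis, every ground clause $b\leftarrow B'$ of $P_i$ has a body atom in $F_{i+1}^+$. Hence $b\in F_i$.

(*Case* R3) With the notation of (F3), let $a\in F_i$, and suppose that $B$ has no atom in $F_i^+$. Then $\kappa\in F_i^+$, and so $\kappa\in F_i$ because $\kappa$ is new. If the folding is reversible, then $D\in P_{i+1}$, and $Q$ has an atom in $F_i^+$ by the induction hypothesis. Otherwise we are in case (ii), and $Q$ is a single atom, which is in $F_i^+$ by definition.

*Conclusion in case (i).* The complement $I_0$ of $F_0$ is a model of $P_0$. At an unfolding step, the complements satisfy
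$$I_i(p)=I_{i+1}(p)\wedge\exists Y\bigvee_j\big(c_j\wedge I_{i+1}(B_j)\big),$$
where $p(X)\leftarrow c_j,B_j$ are the clauses for $p$ in $P_i$, and $Y$ lists their local variables. Since $\mathcal A=\mathcal C$, the model $I_0$ is $\mathcal A$-definable.

*Conclusion in case (ii).* All the sets $F_i$ and $F_i^+$ are $\mathcal A$-definable. Let $S$ be the set of old atoms in $F_0^+$, viewed as tuples of length 1. We show that $S$ is a trap for $P_0$.

First, every expansion of an atom $a\in F_0^+$ contains an atom of $S$. This is clear if $a$ is old. If $a$ is new, let its definition be introduced at step $s$. Its predicate is not unfolded at or before that step, so $a\in F_{s+1}$. Since the definition belongs to $P_{s+1}$, the claim follows from $(s+1)$-closedness. As a consequence,
$$X_i(a)\subseteq\ \uparrow\!S\quad\text{for every } a\in F_i.$$

Now we prove by downward induction on $i$ that, from every old $b\in F_i^+$, Prover forces $\uparrow\!S$ with at least one and at most $2^n$ moves. If $b\in F_i$, this follows from Lemma 2. Otherwise $(b)$ is an expansion of a new atom $a\in F_i$, and there are three subcases.

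- If $i=n$, we use Lemma 2 and admissibility.
- If $i<n$ and $a\in F_{i+1}$, we use the induction hypothesis.
- Otherwise $a$ was added at step $i$. Lemma 2 gives a strategy from $(b)$ to $X_i(a)$, and we are done unless it makes no move. In that event, $(b)$ is an expansion of the body of a ground clause of $P_i$ with head $a$. This body is a single atom, which is in $F_{i+1}^+$ by the construction of $F_i$. Hence $b\in F_{i+1}^+$, and the induction hypothesis applies.

Thus $S$ is a definable trap of width 1 and depth $d=2^n$. Let $S^0=S$. Let $S^{j+1}$ be $S^j$ together with the atoms all of whose ground clauses in $P_0$ have a body atom in $S^j$.

By induction on $j$, every position in $W_j(S)$ contains an atom of $S^j$. Indeed, consider a move all of whose results contain an atom of $S^j$. Either an unselected atom is in $S^j$, or the selected atom is in $S^{j+1}$.

It follows that every ground clause of $P_0$ with head in $S^{d-1}$ has a body atom in $S^{d-1}$. For heads in $S$ this is the trap condition, and for the other heads it holds by construction. Hence the complement of $S^{d-1}$ is an $\mathcal A$-definable model of $P_0$. □

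### Proof of Theorem 4 (second statement)

Suppose that rounds of width at most $k$ lead through $P^0=\mathit{Ch}_k,P^1,\ldots,P^m$, and that $I$ is a LIA-definable model of $P^m$. Applying Lemma 3 $m$ times to the complement of $I$, we get a LIA-definable trap $S$ for $\mathit{Ch}_k$.

**Step 1: the form of Prover's strategy.** For each round, each ground atom, and each expansion, fix a strategy given by Lemma 2. For each outcome of that strategy, fix a way of reading it as an expansion of a clause body.

A *tower of level* 0 is a ground atom of $P^0$, which is its own root. A tower of level $\ell\geq1$ consists of a ground atom of $P^\ell$, its *root*, and a list of towers of level $\ell-1$ whose roots form an expansion of that atom. Thus a tower has at most $k$ children.

To *run* a tower of level 0, Prover selects its atom. The result is the list of atoms in Refuter's answer. To run a tower of level $\ell\geq1$, he follows the fixed strategy on the roots of the children. Whenever it selects a root, he runs that child, and takes the roots of the resulting towers as Refuter's answer. At the end he regroups the current towers of level $\ell-1$ into towers of level $\ell$.

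By induction on $\ell$, a run has the following properties.

- It makes at least one and at most $\Delta$ moves in the game of $P^0$, for a constant $\Delta$.
- It depends only on the tower and on Refuter's answers during that run.
- The roots of the resulting towers form the body of a ground clause of $P^\ell$ whose head is the original root.

Prover starts with the tower of level $m$ all of whose nodes are *false*. He repeatedly runs his tower, keeps one resulting tower whose root is outside $I$, and discards the others. We call the end of each of these runs a *checkpoint*. At each checkpoint, the leaves of the retained tower form a tuple of $S$.

**Step 2: the processes must stay synchronized.** On tuples of length at most $k+1$, membership in $S$ is given by finitely many Boolean combinations of congruences and inequalities $\psi\geq0$, where each $\psi$ is affine with integer coefficients. Let $L\geq1$ be a common multiple of the moduli. Let $K\geq1$ bound, for each $\psi$, the sum of the absolute values of its coefficients, including the constant. Put
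$$\Phi=\Delta+2q(m+1)(k+1),\qquad \Lambda=(2n+1)(\Phi+q+1)+\Delta,$$
where $n$ is chosen so large that
$$n>4K+1+2\Delta,\qquad n>\Phi+q+\Delta,\qquad K\Lambda<n\lfloor(n+1)/q\rfloor .$$
Such an $n$ exists because $\Lambda$ is linear in $n$.

We take $N=n$. The weights $w_\gamma$ of the channels $\gamma$ are $\omega,\omega^2,\ldots,\omega^{2q}$, where $\omega$ is sufficiently large in terms of $n,K,L$. The *phase* of a process is $n-F$. A *step* on a channel is a use of the corresponding instance of clause 8 or 9. Over all phases, each end of a channel $\gamma$ has the same number $T_\gamma\geq n\lfloor(n+1)/q\rfloor$ of steps to make on it.

Let $\sigma_{s\gamma}$ be the number of steps that process $s$ has already made on $\gamma$. The atom of $s$ is derivable exactly when its last argument equals
$$x_s^*=\sum_{\gamma\text{ into }s}(T_\gamma-\sigma_{s\gamma})w_\gamma-\sum_{\gamma\text{ out of }s}(T_\gamma-\sigma_{s\gamma})w_\gamma .$$
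Initially $\sum_sx_s^*=0$. Refuter chooses the instance of clause 12 with $X_0=x_0^*+L$, and $X_s=x_s^*$ for $s\geq1$. Clauses 8–10 preserve the differences $X_s-x_s^*$. Unless we say otherwise, Refuter gives the *default* answer, which is the first applicable clause among 8–10. Such a clause exists in every phase before phase $n$.

Call a checkpoint *balanced* if all $k+1$ processes are retained, and $|\sigma_{i\gamma}-\sigma_{j\gamma}|\leq K$ for every channel $\gamma$ from $i$ to $j$.

*Claim 1. A checkpoint at which every process has made at most $\Lambda$ moves is balanced.*

Let $M\in S$ be the retained tuple, and let $M^*$ be $M$ with each last argument replaced by $x_s^*$. By Lemma 1, $M^*\notin S$. So $M$ contains process 0, and the two tuples differ only by $L$ in its last argument. The congruences do not distinguish them. Hence some $\psi$ has a nonzero coefficient for that argument and satisfies $|\psi(M^*)|\leq KL$.

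Let $c_s$ be the coefficient in $\psi$ of the last argument of process $s$, with $c_s=0$ if $s$ is absent from $M$. Then
$$\psi(M^*)=r+\sum_{\gamma:\,i\to j}\big(b_\gamma-c_i(T_\gamma-\sigma_{i\gamma})+c_j(T_\gamma-\sigma_{j\gamma})\big)\,w_\gamma,$$
where $|r|\leq Kn$ and $|b_\gamma|+|c_i|+|c_j|\leq K$. The factors in parentheses are integers of absolute value at most $K(n+1)^2$. Since $\omega$ is large, they all vanish. Therefore
$$|c_i-c_j|\,T_\gamma=|b_\gamma+c_i\sigma_{i\gamma}-c_j\sigma_{j\gamma}|\leq K\Lambda<T_\gamma ,$$
and so $c_i=c_j$. Any two processes are joined by a channel, so every $c_s$ equals $c_0\neq0$. Thus all processes occur in $M$. Moreover, $|c_0|\,|\sigma_{i\gamma}-\sigma_{j\gamma}|=|b_\gamma|\leq K$, which proves the claim.

At a balanced checkpoint, the phases of any two processes differ by at most $q$. Indeed, suppose that $i$ is in phase $f$ and $j$ is beyond phase $f+q$. Then $j$ has completed a phase after $f$ with a channel from $i$ to $j$. On that channel $j$ is at least $n>K$ steps ahead of $i$, which is impossible.

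*Claim 2. Every checkpoint at which some process is in a phase at most $\Phi$ is balanced.*

At the first checkpoint, each process has made at most $\Delta$ moves. At a later one, the previous checkpoint is balanced by induction, and so all its phases are at most $\Phi+q$. Hence each process has now made at most $\Lambda$ moves, and Claim 1 applies.

Every run makes a move. Thus Claim 2 and the bound on phase differences also show that no process can remain forever in phases at most $\Phi$.

**Step 3: Refuter breaks up the towers.** At a balanced checkpoint, let $\Pi_\ell$ be the partition of the processes given by the subtowers of level $\ell$. Subtowers of level $\ell$ change only by being run, and a run never merges two of them. So $\Pi_\ell$ can only become finer. Let $\nu$ be the total number of blocks in $\Pi_0,\ldots,\Pi_m$. Then $\nu\leq(m+1)(k+1)$.

*Claim 3. From a balanced checkpoint with all phases at most $g\leq\Phi-2q$, Refuter can reach a balanced checkpoint with all phases at most $g+2q$ and a larger value of $\nu$.*

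The partition $\Pi_0$ has $k+1$ blocks, and $\Pi_m$ has one. Let $\ell+1$ be the least level with one block. Then $\Pi_\ell$ has between 2 and $k$ blocks. Hence some block contains two processes $i,j$ and omits a process $h$. Choose a phase $f\in\{g+1,\ldots,g+q\}$ whose triple is $t=(h,i,j)$.

Refuter plays by default until the first checkpoint at which $h$ is in phase $f$. At that point $h$ has made at most $\Delta$ steps in this phase. From there we consider two continuations. In the first, Refuter answers every selection of $h$ by clause 8. In the second, he answers it by clause 9. In both, he gives the default answer for all other processes.

Each continuation ends at the first checkpoint at which $h$ has made at least $4K+1$ further steps. Since $n>4K+1+2\Delta$, the required answers are available, and $h$ stays in phase $f$. Thus all checkpoints involved are balanced, and their phases are at most $f+q\leq g+2q$.

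Let $y$ be the number of steps of $i$ on the channel with weight $U_t$ during a continuation. Let $z$ be the number of steps of $j$ on the channel with weight $V_t$. By balance at the beginning and at the end, we have
$$y>2K\geq z\ \text{ in the first continuation},\qquad z>2K\geq y\ \text{ in the second}.$$

Suppose that $\Pi_\ell$ is unchanged at the end of both. Then, in both continuations, the subtower of level $\ell$ containing $i$ and $j$ evolves from the same tower by successive runs, each returning a single tower. It does not contain $h$, so all answers in these runs are default answers. Hence one of the two evolutions is an initial segment of the other. The two pairs $(y,z)$ are then comparable componentwise, which contradicts the inequalities above. So $\Pi_\ell$ has become strictly finer at the end of one of the continuations, and the claim follows.

At the first checkpoint all phases are at most $\Delta$. By the choice of $\Phi$, we can apply Claim 3 $(m+1)(k+1)$ times. This gives $\nu>(m+1)(k+1)$, which is a contradiction. □

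### Proof of Theorem 5

Let $\phi_e$ be a standard numbering of the partial computable functions. Let $\mathcal U$ be a deterministic register machine that computes $e\mapsto\phi_e(0)$ (Minsky 1967). We describe its initial configurations, transitions, and halting configurations with output $V$ by LIA constraints $\mathit{init}(X)$, $\mathit{step}(X,X')$, and $\mathit{halt}(X,V)$. A configuration has at most one successor. A halting configuration has no successor and has a unique output. Consider the clauses:

13. $r(X,N,L,L)\leftarrow \mathit{step}(X,X'),\ r(X',N,L,L)$
14. $r(X,N,L,L)\leftarrow \mathit{halt}(X,V),\ 0\leq V\leq N,\ V\neq L$
15. $r(X,N,L,H)\leftarrow L\leq J<H,\ r(X,N,L,J),\ r(X,N,J+1,H)$

For $l\leq h$, the atom $r(x,n,l,h)$ is derivable exactly when $\mathcal U$ halts from $x$ with an output in $[0,n]\setminus[l,h]$.

Call $(r(x,n,0,0),\ldots,r(x,n,n,n))$ a *lockstep tuple* for $n$. By selecting each of its atoms once, Prover reaches another lockstep tuple or leaves Refuter stuck.

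Call $r(x,n,l,h)$ an *$(e,n)$-atom* if $0\leq l\leq h\leq n$ and $x$ occurs in the computation of $\mathcal U$ on $e$. A tuple of such atoms *covers* if the union of their intervals $[l,h]$ is $[0,n]$.

*Claim. Let $S$ be an $\mathcal A$-trap for a set whose clauses for $r$ are 13–15. For every $n\geq0$ there is an $e$ such that $\mathcal U$ does not halt on $e$, and every tuple of $(e,n)$-atoms in $S$ covers.*

By the hypothesis on $\mathcal A$, every $\mathcal A$-region is recursively enumerable, and hence so is $S$. Define a partial computable function $\chi$ as follows. On input $e$, search for a tuple of $(e,n)$-atoms in $S$ that does not cover, and output a number in $[0,n]$ outside its intervals.

By Kleene's recursion theorem (Rogers 1967), there is an $e$ such that $\phi_e(0)$ and $\chi(e)$ are equal or both undefined. If they were defined, all atoms of the tuple found would be derivable, contrary to Lemma 1. So both are undefined, which proves the claim.

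(i) Add the goal
$$\mathit{false}\leftarrow\mathit{init}(X),\ r(X,k,0,0),\ldots,r(X,k,k,k).$$
The lockstep tuples for $k$, together with $(\mathit{false})$, form a LIA-trap of width $k+1$. Theorem 1(ii), applied within LIA, gives the upper bound.

Suppose that $S$ is an $\mathcal A$-trap of width at most $k$, and take $e$ from the claim with $n=k$. Refuter chooses the initial configuration for $e$ and then follows the computation, so he is never stuck. Prover must reach a tuple of $S$ made of at most $k$ $(e,k)$-atoms with singleton intervals. Such a tuple does not cover, which is a contradiction. The lower bound follows from Theorem 1(i).

For (ii) and (iii) we use the following observation. Let $n=2^w-1$. Suppose that, for every initial configuration $x$, Refuter can lead the play from $(\mathit{false})$ to $(r(x,n,0,n))$ through positions with one atom. Then every $\mathcal A$-trap $S$ has width greater than $w$.

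To see this, take $e$ from the claim. Refuter leads the play to the atom for the initial configuration of $e$. Afterwards he halves intervals by clause 15 and follows the computation by clause 13, so he is never stuck. Prover repeatedly forces $\uparrow\!S$, and discards all atoms outside a tuple of $S$.

The intervals in the position partition $[0,n]$, and each retained tuple covers. So no atom is ever discarded. Only $n$ halvings are possible, and hence some retained tuple contains a singleton interval. A partition obtained from $[0,2^w-1]$ by halvings has at least $w+1$ parts if one of them is a singleton. This proves the observation.

(ii) Add instead the goal $\mathit{false}\leftarrow N\geq0,\ \mathit{init}(X),\ r(X,N,0,N)$. The set is satisfiable, because $r(x,n,0,n)$ is not derivable for any $n\geq0$. The observation applies to every $w$, so there is no $\mathcal A$-trap. The statement follows from Corollary 1.

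(iii) For a deterministic register machine $M$ with initial configuration $z_0$, let $P_M$ consist of clauses 13–15 and:

16. $\mathit{false}\leftarrow \mathit{run}(z_0)$
17. $\mathit{run}(Z)\leftarrow \mathit{step}_M(Z,Z'),\ \mathit{run}(Z')$
18. $\mathit{run}(Z)\leftarrow \mathit{halt}_M(Z,N),\ \mathit{init}(X),\ r(X,N,0,N)$

Suppose that $M$ halts with output $n=2^w-1$. From $(\mathit{false})$, Prover forces a lockstep tuple for $n$ in a bounded number of moves, by following $M$ and then splitting all intervals. Thus $P_M$ has a LIA-trap, and it is solvable with width $n+1$. By the observation and Theorem 1(i), it is not $\mathcal A$-solvable with any width at most $w$.

Given any machine $M_0$, let $M$ simulate it and output $2^w-1$ if $M_0$ halts after $w$ steps. If $f$ existed, then $f(P_M)$ would bound the running time of $M_0$ whenever $M_0$ halts. The halting problem would then be decidable, which is a contradiction. □
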